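\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbb{P}\left(#1\right)}

\begin{document}

\title{Interacting diffusions on random graphs with diverging average degrees: a short proof of the large deviations principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oliveira and Reis showed that diffusions interacting along a sparse random graph have the same McKean-Vlasov limit and the same large deviations principle as the corresponding dense system, as soon as the average degree diverges. We give a short, self-contained proof of their theorem. The comparison of the two systems reduces to a triangle inequality and an exponential moment bound for independent Bernoulli variables. The Fourier representation, approximation and localization steps of the original proof are not needed. The argument covers all bounded Lipschitz interactions and gives an explicit tail bound. The dense system is treated in full by Tanaka's pathwise method.
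\end{abstract}

\section{Introduction}

In a mean-field system of diffusions, every particle feels the average influence of all the others. One expects the bulk behavior to be unchanged if each particle feels only a large random sample of them. The stochastic Kuramoto model is a standard test case. Let $A$ be the adjacency matrix of an Erd\H{o}s-R\'{e}nyi graph with $n$ vertices and edge probability $p=p(n)$, and compare
\begin{align*}
d\ov\theta_i(t) &= \Big(\omega_i+\frac{\kappa}{n}\sum_{j=1}^n\sin(\ov\theta_j(t)-\ov\theta_i(t))\Big)dt+dB_i(t),\\
d\theta_i(t) &= \Big(\omega_i+\frac{\kappa}{np}\sum_{j=1}^nA_{ij}\sin(\theta_j(t)-\theta_i(t))\Big)dt+dB_i(t).
\end{align*}
The two systems share their i.i.d.\ initial conditions, frequencies $\omega_i$ and Brownian motions $B_i$.

Oliveira and Reis \cite{OR} proved that, if $np\to\infty$, the empirical measures of the two systems satisfy the same large deviations principle (LDP) and have the same limit. Their theorem allows inhomogeneous graphs and general Hamiltonian interactions. Its proof first treats interactions that are Fourier transforms of finite measures. It then reaches the general case by mollification, a spatial cutoff, a second stability estimate, and a large deviations bound on the number of particles that leave a ball.

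\begin{question}\label{q:direct}
Can the two systems be compared directly, for a general interaction and under the sole condition $np\to\infty$?
\end{question}

\subsection{Our contribution}

We answer Question \ref{q:direct} and obtain a short proof of the whole main theorem of \cite{OR}, stated below as Theorem \ref{thm:main}. The comparison takes the following form (Theorem \ref{thm:equiv}): for bounded Lipschitz interactions, all $n$ and all $0<\eta\le1$,
\[
\Pr{\frac1n\sum_{i=1}^n\sup_{t\le T}|\theta_i(t)-\ov\theta_i(t)|>\eta}\le 2^n\,e^{-\eta^2n^2p/C}.
\]

Here is the idea. Let $P=A/(np)$, let $\ov P$ be its mean, and put $D=P-\ov P$. Write $\Phi_{ij}$ and $\ov\Phi_{ij}$ for the interaction between particles $i$ and $j$ in the sparse and in the dense system. The difference $P_{ij}\Phi_{ij}-\ov P_{ij}\ov\Phi_{ij}$ can be split in two ways:
\[
\ov P_{ij}(\Phi_{ij}-\ov\Phi_{ij})+D_{ij}\Phi_{ij}
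\qquad\text{or}\qquad
P_{ij}(\Phi_{ij}-\ov\Phi_{ij})+D_{ij}\ov\Phi_{ij}.
\]
The first splitting is the one in \cite{OR}. There $\Phi$ depends on the graph, so $D$ must be controlled against all configurations at once, and this is what calls for Fourier analysis and localization. We use the second. Since $\ov\Phi$ does not depend on the edges, $\sum_jD_{ij}\ov\Phi_{ij}$ is conditionally a sum of independent centered variables, whatever the interaction. The price is that the row sums of $P$ are not uniformly bounded. However, the interaction is bounded, so the excess degrees only contribute an additive error $\sum_i|\sum_jD_{ij}|$. Thus both errors have the form
\[
\sum_i\Big|\sum_jD_{ij}c_{ij}\Big|,\qquad\text{with $c$ bounded and not depending on the edges,}
\]
and one elementary bound handles both.

\subsection{Discussion and further background}

For the dense system, \cite{OR} adapts the proof of Dai Pra and den Hollander \cite{DPdH}, which rests on Girsanov's theorem and Varadhan's lemma. We use instead Tanaka's observation \cite{Tanaka} that the empirical measure of the particles is a continuous function of the empirical measure of the noises. This method, including the identification of the rate function as a relative entropy, is developed by Fischer \cite{Fischer} and by Coghi, Deuschel, Friz and Maurelli \cite{CDFM}. We claim no novelty for this step, and we include its proof so that no result on interacting diffusions has to be quoted. Chaintron and Diez \cite{CD} extend Tanaka's method to networks, but note that sparse Erd\H{o}s-R\'{e}nyi graphs are beyond their analysis.

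Laws of large numbers on sparse graphs were obtained by Delattre, Giacomin and Lu\c{c}on \cite{DGL} for nearly regular graphs, and by Bayraktar, Chakraborty and Wu \cite{BCW} for graphon models with $np\to\infty$. Bayraktar and Kim \cite{BK} prove exponential bounds for the latter models along the lines of \cite{OR}. Like \cite{OR}, they compare the sparse and dense systems in the $1$-Wasserstein metric for the Fourier class, and in the bounded Lipschitz metric for general interactions. Our bound controls the Wasserstein distance for every bounded Lipschitz interaction.

The closest argument to ours is the proof of the law of large numbers by Coppini, Dietert and Giacomin \cite[Section 3]{CDG}. They already test $D$ against the dense trajectories and exploit independence. They measure the error by a sum of squares and bound the maximal degree, under the condition $\liminf np/\log n>0$. Their LDP, which also covers multiplicative noise, has a separate proof under the same condition. Remark \ref{rem:why} explains why sums of squares would not serve our purpose.

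We also borrow three smaller devices. Truncating distances at $1$ in order to absorb irregular degrees appears in the approximation step of \cite[Section 5.3]{OR}. The union bound over sign vectors is used by Gu\'{e}don and Vershynin \cite{GV} and in \cite{OR}. The exponentially weighted norm that replaces Gronwall's inequality goes back to Bielecki \cite{Bielecki}. The plan of transferring the LDP by exponential equivalence is that of \cite{OR}. To our knowledge, what is new is the observation that the second splitting, estimated in $\ell^1$ with truncated distances, gives exponential equivalence in one step for the whole range $np\to\infty$.

\subsection{Organization}

Section \ref{sec:prelim} lists the textbook facts we use, and Section \ref{sec:models} sets up the models. Section \ref{sec:main} states the main theorem and reduces it to two steps. The sparse and dense systems are compared in Section \ref{sec:equiv}, with two short computations left to Section \ref{sec:aux}. The Appendix treats the dense system.

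\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $a\wedge b=\min\{a,b\}$. The supremum norm and the Lipschitz constant of a function $f$ are $\|f\|_\infty$ and $\|f\|_{Lip}$. The image of a measure $\alpha$ under a map $S$ is $S_\#\alpha$. The relative entropy $H(\alpha\mid\beta)$ equals $\int\log(d\alpha/d\beta)\,d\alpha$ if $\alpha\ll\beta$, and $+\infty$ otherwise.

Let $(E,\|\cdot\|)$ be a separable Banach space and $\sM_1(E)$ the set of its Borel probability measures. Put
\[
\varrho(u,v):=1\wedge\|u-v\|,
\]
and call $h:E\to\R$ a \emph{test function} if $|h(u)-h(v)|\le\varrho(u,v)$ for all $u,v$. Up to additive constants, these are the $1$-Lipschitz functions with values in $[0,1]$. The bounded Lipschitz metric
\[
d_{BL}(\nu,\nu'):=\sup\Big\{\Big|\int h\,d(\nu-\nu')\Big|\,:\,h\text{ a test function}\Big\}
\]
on $\sM_1(E)$ is complete and induces the weak topology, which is separable \cite[Chapter 11]{Dudley}.

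\begin{definition}
A \emph{good rate function} on a Polish space is a $[0,\infty]$-valued function $I$ such that $\{I\le a\}$ is compact for all $a<\infty$. Random elements $Y_n$ satisfy the \emph{LDP} with speed $n$ and rate function $I$ if, for all open $G$ and closed $F$,
\[
\liminf_{n}\frac1n\log\Pr{Y_n\in G}\ge-\inf_GI,\qquad
\limsup_{n}\frac1n\log\Pr{Y_n\in F}\le-\inf_FI.
\]
\end{definition}

We use three standard facts. All spaces are Polish and the speed is always $n$.
\begin{enumerate}
\item \emph{Sanov's theorem} \cite[Theorem 6.2.10]{DZ}. The empirical measures of $n$ i.i.d.\ samples from a law $R$ satisfy the LDP in the weak topology, with good rate function $H(\cdot\mid R)$.
\item \emph{Contraction principle} \cite[Theorem 4.2.1]{DZ}. If $Y_n$ satisfies the LDP with good rate function $I$ and $\Gamma$ is continuous, then $\Gamma(Y_n)$ satisfies the LDP with good rate function $y\mapsto\inf\{I(x):\Gamma(x)=y\}$.
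\item \emph{Exponential equivalence} \cite[Theorem 4.2.13]{DZ}. Suppose that $Y_n$ and $Y_n'$ are exponentially equivalent, that is, $\frac1n\log\Pr{\mathrm{dist}(Y_n,Y'_n)>\eta}\to-\infty$ for every $\eta>0$. If $Y_n$ satisfies the LDP with a good rate function, then $Y'_n$ satisfies the same LDP.
\end{enumerate}

\section{The models}\label{sec:models}

\subsection{Definition}

The data are a time horizon $T>0$, probability measures $\lambda$ on $\R$ and $\mu$ on $\R^d$, a sequence $p=p(n)\in(0,1]$, and functions
\[
\phi:\R\times\R\times\R^d\times\R^d\to\R,\qquad
\psi:\R\times\R^d\to\R,\qquad
W:\R^d\times\R^d\to[0,\infty).
\]
Dependence on $n$ is mostly left implicit.

For $i\in[n]$, take an initial condition $\xi_i\sim\lambda$, a media variable $\omega_i\sim\mu$ and a standard Brownian motion $B_i$, all independent. Let $\sF$ be the $\sigma$-field that they generate. The graph is given by a symmetric matrix $A\in\{0,1\}^{n\times n}$. Conditionally on $\sF$, its entries $A_{ij}$ with $i\le j$ are independent and have means $p\,W(\omega_i,\omega_j)$. Set
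\[
P_{ij}:=\frac{A_{ij}}{np},\qquad
\ov P_{ij}:=\frac{W(\omega_i,\omega_j)}{n},\qquad
D:=P-\ov P.
\]

\begin{definition}\label{def:systems}
The \emph{sparse system} $(\theta_i)_{i\in[n]}$ solves, for $0\le t\le T$,
\[
\theta_i(t)=\xi_i+B_i(t)+\int_0^t\Big(\psi(\theta_i(s),\omega_i)+\sum_{j=1}^nP_{ij}\,\phi(\theta_i(s),\theta_j(s),\omega_i,\omega_j)\Big)ds.
\]
The \emph{dense system} $(\ov\theta_i)_{i\in[n]}$ solves the same equations with $\ov P$ in place of $P$. Their empirical measures on $E:=C([0,T],\R)\times\R^d$ are
\[
L_n:=\frac1n\sum_{i=1}^n\delta_{(\theta_i,\omega_i)},\qquad
\ov L_n:=\frac1n\sum_{i=1}^n\delta_{(\ov\theta_i,\omega_i)}.
\]
\end{definition}

\subsection{Technical assumptions}

\begin{assumption}\label{ass}
The functions $\phi$, $\psi$ and $W$ are bounded and Lipschitz, $W$ is symmetric, and $p\,\|W\|_\infty\le1$.
\end{assumption}

This is implied by Assumptions 1--3 of \cite{OR}. Those also require a Hamiltonian structure, more smoothness and a density for $\lambda$, none of which we need.

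Under Assumption \ref{ass}, Picard iteration gives a unique solution to each system for every realization of the randomness. These are the strong solutions of the corresponding SDEs. Note that $\ov\theta$ is $\sF$-measurable. We set
\[
K:=\max\{1,\|W\|_\infty,\|\phi\|_\infty\},\qquad
b(x,y,\omega,\pi):=W(\omega,\pi)\,\phi(x,y,\omega,\pi)+\psi(x,\omega).
\]
The function $b$ is again bounded and Lipschitz.

\subsection{The models as equations in path space}

For $\gamma>0$, the norm
\[
\|(x,\omega)\|:=\sup_{0\le t\le T}e^{-\gamma t}|x(t)|+|\omega|
\]
is equivalent to the usual norm of $E$, so it defines the same weak topology on $\sM_1(E)$. For $f\in\{\phi,\psi,b\}$ and elements $u=(x,\omega)$, $v=(y,\pi)$ of $E$, let
\[
J_f(u,v):=\Big(t\mapsto\int_0^tf(x(s),y(s),\omega,\pi)\,ds,\ 0\Big)\in E.
\]
Here $\psi$ is viewed as a function that ignores $y$ and $\pi$, and we simply write $J_\psi(u)$.

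\begin{lemma}[Proof in Subsection \ref{sub:norm}]\label{lem:norm}
Let $\eps:=1/(6K)$. There is $\gamma>0$, depending only on $\phi,\psi,W$, such that for $f\in\{\phi,\psi,b\}$ and all $u,v,u',v'\in E$,
\[
\|J_f(u,v)-J_f(u',v')\|\le\eps\,\big(\varrho(u,u')+\varrho(v,v')\big).
\]
\end{lemma}

We fix this $\gamma$ from now on; $\varrho$ and $d_{BL}$ refer to the resulting norm. With
\[
X_i:=(\theta_i,\omega_i),\qquad \ov X_i:=(\ov\theta_i,\omega_i),\qquad Z_i:=(\xi_i+B_i,\omega_i),
\]
Definition \ref{def:systems} reads
\begin{align}
X_i&=Z_i+J_\psi(X_i)+\sum_jP_{ij}J_\phi(X_i,X_j),\label{eq:sparse}\\
\ov X_i&=Z_i+J_\psi(\ov X_i)+\sum_j\ov P_{ij}J_\phi(\ov X_i,\ov X_j)
=Z_i+\frac1n\sum_jJ_b(\ov X_i,\ov X_j).\label{eq:dense}
\end{align}

\section{Main result: McKean-Vlasov limit and LDP}\label{sec:main}

\subsection{McKean-Vlasov diffusions}

Let $\xi\sim\lambda$, $\omega\sim\mu$ and a standard Brownian motion $B$ be independent. For $\nu\in\sM_1(E)$, let $P^\nu\in\sM_1(E)$ be the law of $(\Theta,\omega)$, where $\Theta$ is the diffusion in the field generated by $\nu$:
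\begin{equation}\label{eq:frozen}
\Theta(t)=\xi+B(t)+\int_0^t\int_Eb(\Theta(s),y(s),\omega,\pi)\,\nu(dy,d\pi)\,ds.
\end{equation}

\begin{definition}
A measure $Q\in\sM_1(E)$ is a \emph{McKean-Vlasov diffusion} if $Q=P^Q$. Equivalently, $Q$ is a zero of
\[
I(\nu):=H(\nu\mid P^\nu).
\]
\end{definition}

\subsection{Main theorem}

The following is \cite[Theorem 1]{OR}, under our weaker assumption.

\begin{theorem}[Proof in Subsection \ref{sub:proofmain}]\label{thm:main}
Suppose that Assumption \ref{ass} holds and that $np(n)\to\infty$.
\begin{enumerate}
\item There is exactly one McKean-Vlasov diffusion $Q_*\in\sM_1(E)$.
\item Both $L_n$ and $\ov L_n$ satisfy the LDP in the weak topology of $\sM_1(E)$, with speed $n$ and good rate function $I$. Both converge weakly to $Q_*$ almost surely, however the systems for different $n$ are coupled.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}\label{sub:proofmain}

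\noindent{\bf Step 1:} \emph{the dense system.} Theorem \ref{thm:dense} in the Appendix gives part 1, and the LDP for $\ov L_n$ with good rate function $I$.

\medskip

\noindent{\bf Step 2:} \emph{the sparse system.} By Theorem \ref{thm:equiv} below, $L_n$ and $\ov L_n$ are exponentially equivalent for $d_{BL}$. Hence $L_n$ satisfies the same LDP.

\medskip

For the almost sure convergence, fix $\eta>0$. The good rate function $I$ has no zero on the closed set $F=\{\nu:d_{BL}(\nu,Q_*)\ge\eta\}$, so $\inf_FI>0$. By the LDP upper bound, $\Pr{L_n\in F}$ and $\Pr{\ov L_n\in F}$ are summable in $n$. The Borel-Cantelli lemma finishes the proof.\qed

\section{Exponential equivalence}\label{sec:equiv}

\begin{theorem}\label{thm:equiv}
Under Assumption \ref{ass}, there is $C=C(\phi,\psi,W,T)$ such that, for all $n$ and all $0<\eta\le1$,
\[
\Pr{\frac1n\sum_{i=1}^n\|\theta_i-\ov\theta_i\|_\infty>\eta}\le2^n\,e^{-\eta^2n^2p/C}.
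\]
In particular, if $np\to\infty$, then $L_n$ and $\ov L_n$ are exponentially equivalent for $d_{BL}$.
\end{theorem}

\subsection{Proof of exponential equivalence: main steps}

For a real $n\times n$ matrix $c$, not necessarily symmetric, define
\[
N(c):=\sum_{i=1}^n\Big|\sum_{j=1}^nD_{ij}\,c_{ij}\Big|.
\]
We apply this to the all-ones matrix $\one$ and to the matrices
\[
c_{ij}(s):=K^{-1}\phi(\ov\theta_i(s),\ov\theta_j(s),\omega_i,\omega_j),\qquad 0\le s\le T.
\]
All of them are $\sF$-measurable and have entries in $[-1,1]$.

\begin{lemma}[Proof in Subsection \ref{sub:compare}]\label{lem:compare}
For every realization,
\[
\sum_{i=1}^n\|X_i-\ov X_i\|\le N(\one)+2K\int_0^TN(c(s))\,ds.
\]
\end{lemma}

\begin{lemma}[Proof in Subsection \ref{sub:rows}]\label{lem:rows}
If $c$ is $\sF$-measurable with entries in $[-1,1]$, and $0\le a\le1/2$, then
\[
\Ex{e^{a\,np\,N(c)}}\le2^n\,e^{4Ka^2n^2p}.
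\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $Y:=\sum_i\|\theta_i-\ov\theta_i\|_\infty$ and $M:=e^{\gamma T}(1+2KT)$. By Lemma \ref{lem:compare},
\[
\frac YM\le\frac1{1+2KT}\Big(N(\one)+2K\int_0^TN(c(s))\,ds\Big).
\]
The right-hand side is an average of variables to which Lemma \ref{lem:rows} applies. By Jensen's inequality and Fubini's theorem, $\Ex{e^{a\,np\,Y/M}}\le2^ne^{4Ka^2n^2p}$. Markov's inequality with $a=\eta/(8KM)\le1/2$ gives
\[
\Pr{Y>\eta n}\le2^n\exp\Big(\Big(4Ka^2-\frac{a\eta}M\Big)n^2p\Big)=2^n\exp\Big(-\frac{\eta^2n^2p}{16KM^2}\Big).
\]
This is the stated bound, with $C=16KM^2$. Finally, $d_{BL}(L_n,\ov L_n)\le Y/n$, so
\[
\frac1n\log\Pr{d_{BL}(L_n,\ov L_n)>\eta}\le\log2-\frac{\eta^2np}{C},
\]
which tends to $-\infty$ when $np\to\infty$.
\end{proof}

\subsection{The difference between trajectories}\label{sub:compare}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
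Subtract \eqref{eq:dense} from \eqref{eq:sparse}:
\begin{align*}
X_i-\ov X_i={}&J_\psi(X_i)-J_\psi(\ov X_i)
+\sum_jP_{ij}\big(J_\phi(X_i,X_j)-J_\phi(\ov X_i,\ov X_j)\big)\\
&+\sum_jD_{ij}J_\phi(\ov X_i,\ov X_j).
\end{align*}
The last sum has norm at most $K\int_0^T|\sum_jD_{ij}c_{ij}(s)|\,ds$. Put $\Delta:=\sum_i\|X_i-\ov X_i\|$ and $r_i:=\varrho(X_i,\ov X_i)$, so that $\sum_ir_i\le\Delta$. Taking norms, applying Lemma \ref{lem:norm} and summing over $i$, we get
\[
\Delta\le\eps\Delta+\eps\sum_{i,j}P_{ij}(r_i+r_j)+K\int_0^TN(c(s))\,ds.
\]
Now $P=\ov P+D$ is symmetric, the row sums of $\ov P$ are at most $K$, and $0\le r_i\le1$. Therefore
\[
\sum_{i,j}P_{ij}(r_i+r_j)=2\sum_ir_i\sum_j\ov P_{ij}+2\sum_ir_i\sum_jD_{ij}\le2K\Delta+2N(\one).
\]
Since $\eps(1+2K)\le1/2$ and $2\eps\le1/2$, we conclude that
\[
\Delta\le\frac\Delta2+\frac{N(\one)}2+K\int_0^TN(c(s))\,ds.
\]
As $\Delta$ is finite, the lemma follows.
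\end{proof}

\section{Proofs of some additional lemmas}\label{sec:aux}

\subsection{Concentration of weighted row sums}\label{sub:rows}

\begin{proof}[Proof of Lemma \ref{lem:rows}]
Condition on $\sF$. This fixes $c$ and the means $q_{ij}:=p\,W(\omega_i,\omega_j)\le Kp$, and
\[
a\,np\,N(c)=\max_{\sigma\in\{-1,1\}^n}\ \sum_{i,j}a\,\sigma_i\,c_{ij}\,(A_{ij}-q_{ij}).
\]
Fix $\sigma$. After grouping the terms $(i,j)$ and $(j,i)$, the sum becomes $\sum_{i\le j}\tau_{ij}(A_{ij}-q_{ij})$, with $|\tau_{ij}|\le2a\le1$. It has at most $n^2$ terms, and they are independent. For a Bernoulli variable $\zeta$ with mean $q$ and for $|\tau|\le1$,
\[
\Ex{e^{\tau(\zeta-q)}}=e^{-\tau q}\big(1+q(e^\tau-1)\big)\le e^{q(e^\tau-1-\tau)}\le e^{q\tau^2}.
\]
So for each $\sigma$ the exponential of the sum has conditional mean at most $e^{4Ka^2n^2p}$. Bound the maximum of these $2^n$ exponentials by their sum and take expectations.
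\end{proof}

\begin{remark}\label{rem:why}
Two features of Lemma \ref{lem:rows} matter, as one already sees for $W\equiv1$. First, $c$ may not depend on the edges: the choice $c=A$ gives $\Ex{N(c)}=n(1-p)$. Second, the absolute values in $N$ cannot be replaced by squares. Suppose that $1\le np\le n^{1/3}$ and $n$ is large. Then vertex $1$ has at least $k=\lceil2n^{3/2}p\rceil$ neighbors with probability at least $p^k=e^{-o(n)}$. On that event $\frac1n\sum_i(\sum_jD_{ij})^2\ge1$, so this mean square is not exponentially equivalent to $0$.
\end{remark}

\subsection{On the weighted norm}\label{sub:norm}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
Let $\ell\ge1$ bound $2\|f\|_\infty$ and $\|f\|_{Lip}$ for the three functions $f$. Then $|f(w)-f(w')|\le\ell\,(1\wedge|w-w'|)$. At time $s$, the arguments of $f$ in $J_f(u,v)$ and $J_f(u',v')$ differ by at most $e^{\gamma s}(\|u-u'\|+\|v-v'\|)$. Since $e^{\gamma s}\ge1$, the integrands differ by at most
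\[
\ell\,e^{\gamma s}\big(\varrho(u,u')+\varrho(v,v')\big).
\]
As $e^{-\gamma t}\int_0^te^{\gamma s}ds\le1/\gamma$, we may take $\gamma=\ell/\eps$.
\end{proof}

\appendix

\section{Appendix: the dense LDP}

This appendix carries out Step 1 by Tanaka's method \cite{Tanaka,Fischer,CDFM}.

\begin{theorem}\label{thm:dense}
Under Assumption \ref{ass}, there is exactly one McKean-Vlasov diffusion, and $\ov L_n$ satisfies the LDP with good rate function $I$.
\end{theorem}

\begin{proof}
\emph{One particle in a given field.} For $\nu\in\sM_1(E)$ and $u\in E$, let
\[
V_\nu(u):=\int_EJ_b(u,v)\,\nu(dv)\in E,
\]
where the integral is taken at each time $t$. By Lemma \ref{lem:norm}, for fixed $u$ and $t$, the value at time $t$ of the path in $J_b(u,v)$ is $\eps e^{\gamma t}$ times a test function of $v$. Using the lemma also in the variable $u$, and $\eps\le1/3$, we get
\begin{equation}\label{eq:V}
\|V_\nu(u)-V_{\nu'}(u')\|\le\tfrac13\,\varrho(u,u')+\tfrac13\,d_{BL}(\nu,\nu').
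\end{equation}
By Banach's fixed point theorem, for each $z\in E$ the equation
\[
u=z+V_\nu(u)
\]
has a unique solution $u=:S_\nu(z)$. If $u=S_\nu(z)$ and $u'=S_{\nu'}(z')$, then $\varrho(u,u')\le\varrho(z,z')+\|V_\nu(u)-V_{\nu'}(u')\|$. Inserting \eqref{eq:V} and rearranging gives
\begin{equation}\label{eq:S}
\varrho\big(S_\nu(z),S_{\nu'}(z')\big)\le\tfrac32\,\varrho(z,z')+\tfrac12\,d_{BL}(\nu,\nu').
\end{equation}
In particular, $S_\nu$ is a homeomorphism of $E$, with inverse $u\mapsto u-V_\nu(u)$.

\medskip

\emph{The self-consistent field.} Let $h$ be a test function. By \eqref{eq:S}, $\frac23\,h\circ S_\nu$ is a test function, and $|h\circ S_\nu-h\circ S_{\nu'}|\le\frac12d_{BL}(\nu,\nu')$. Hence, for all $\alpha,\alpha'\in\sM_1(E)$,
\begin{equation}\label{eq:push}
d_{BL}\big((S_\nu)_\#\alpha,(S_{\nu'})_\#\alpha'\big)\le\tfrac32\,d_{BL}(\alpha,\alpha')+\tfrac12\,d_{BL}(\nu,\nu').
\end{equation}
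By Banach's theorem again, for each $\alpha\in\sM_1(E)$ the equation
\[
\nu=(S_\nu)_\#\alpha
\]
has a unique solution $\nu=:\Gamma(\alpha)$. Taking $\nu=\Gamma(\alpha)$ and $\nu'=\Gamma(\alpha')$ in \eqref{eq:push} shows that $\Gamma$ is $3$-Lipschitz.

\medskip

\emph{Existence and uniqueness.} Let $R$ be the common law of the i.i.d.\ variables $Z_i$. Equation \eqref{eq:frozen} says that $(\Theta,\omega)=S_\nu(\xi+B,\omega)$, so $P^\nu=(S_\nu)_\#R$. Thus $Q_*:=\Gamma(R)$ is the only McKean-Vlasov diffusion.

\medskip

\emph{The LDP.} Equation \eqref{eq:dense} says that $\ov X_i=S_{\ov L_n}(Z_i)$ for all $i$. Therefore
\[
\ov L_n=\Gamma\Big(\frac1n\sum_{i=1}^n\delta_{Z_i}\Big).
\]
By Sanov's theorem and the contraction principle, $\ov L_n$ satisfies the LDP with good rate function $\nu\mapsto\inf\{H(\alpha\mid R):\Gamma(\alpha)=\nu\}$. The condition $\Gamma(\alpha)=\nu$ means that $\nu=(S_\nu)_\#\alpha$, and this holds for exactly one measure, $\alpha=(S_\nu^{-1})_\#\nu$. Relative entropy is unchanged when both measures are pushed forward by a homeomorphism, so the rate at $\nu$ is
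\[
H\big((S_\nu^{-1})_\#\nu\mid R\big)=H\big(\nu\mid(S_\nu)_\#R\big)=H(\nu\mid P^\nu)=I(\nu).\qedhere
\]
\end{proof}

\end{document}
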